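# Large complex correlated Wishart matrices: a short proof of the edge fluctuations and their independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hachem, Hardy and Najim proved that every regular soft edge of a large complex correlated Wishart matrix attracts an eigenvalue of known rank, that this eigenvalue has Tracy–Widom fluctuations, that different edges are asymptotically independent, and that the Bessel kernel governs the hard edge. We give a short proof of the whole theorem. One elementary inequality provides explicit integration contours which are the same, up to dilations, for all population matrices and all soft edges. On these contours the argument principle identifies the rank, so the exact separation theorem is not needed. The limit laws then follow by dominated convergence.

## 1. Introduction

Correlated Wishart matrices are the basic model for the sample covariance of high-dimensional data. Their spectrum may split into several intervals, and the behavior of the eigenvalues at the endpoints was determined by Hachem, Hardy and Najim [11]. This article gives a shorter and more elementary proof of their main theorem.

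*The model.* Let $\mathbf X_N$ be a random $N\times n$ matrix and let $\boldsymbol\Sigma_N$ be a deterministic positive definite $n\times n$ matrix with eigenvalues $\lambda_1\le\dots\le\lambda_n$. The matrices

$$\mathbf M_N=\frac1N\mathbf X_N\boldsymbol\Sigma_N\mathbf X_N^*,\qquad \widetilde{\mathbf M}_N=\frac1N\boldsymbol\Sigma_N^{1/2}\mathbf X_N^*\mathbf X_N\boldsymbol\Sigma_N^{1/2}$$

have the same positive eigenvalues. We write $\xi_1\ge\dots\ge\xi_n$ for the eigenvalues of $\widetilde{\mathbf M}_N$, and set $\xi_0=+\infty$ and $\xi_{n+1}=0$. Throughout, $N\to\infty$ and $n/N\to\gamma\in(0,\infty)$.

*Global regime.* Under the assumptions below, the spectral measure of $\mathbf M_N$ converges to a law $\mu=(1-\gamma)^+\delta_0+\mu_{\rm ac}$, where $\mu_{\rm ac}$ has a density [17, 19]. The support of $\mu_{\rm ac}$ is the *bulk*. The endpoints of its components are the left and right *edges*. An edge is *soft* if it is positive and *hard* if it is zero.

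*Local regime: the outer edges.* For $\boldsymbol\Sigma_N=I_n$, the largest eigenvalue was treated by Johansson [12], and the hard edge by Edelman [7] and Forrester [10]. Baik, Ben Arous and Péché [3] analyzed finite rank perturbations through a double contour integral. El Karoui [8] and Onatski [18] extended their analysis of the largest eigenvalue to general $\boldsymbol\Sigma_N$.

*Local regime: all regular edges.* The proof in [11] locates the relevant eigenvalues with the exact separation theorem of Bai and Silverstein [1, 2]. It obtains contours from the maximum principle for subharmonic functions, in three separate geometric situations, and concludes with regularized operator determinants. Knowles and Yin [14] and Fan and Johnstone [9] later reached non-Gaussian and real entries by comparison arguments that require local laws.

*Main results.* The hypotheses are those of [11].

**Assumption 1.** The entries of $\mathbf X_N$ are independent standard complex Gaussian variables.

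**Assumption 2.** The measures $\frac1n\sum_j\delta_{\lambda_j}$ converge weakly to a probability measure $\nu$. Moreover, $\liminf_N\lambda_1>0$ and $\limsup_N\lambda_n<\infty$.

Regular edges are defined in Section 2.2.

**Theorem 1** ([11]). *Under Assumptions 1 and 2, the following hold.*

(a) *Each regular soft edge is the almost sure limit of an eigenvalue of explicit deterministic rank, called extremal. The next eigenvalue on the outer side stays away from the edge.*

(b) *At the scale $N^{2/3}$, the extremal eigenvalue has Tracy–Widom fluctuations, reflected in the case of a left edge.*

(c) *The fluctuations at finitely many distinct regular soft edges are asymptotically independent.*

(d) *If $\gamma=1$, the origin is a hard edge. If $n-N$ is a fixed integer, then at the scale $N^2$ the smallest positive eigenvalue has a limit law given by the Bessel kernel.*

Three results are imported: the formula for the correlation kernel, Gaussian concentration, and the description of the bulk by Silverstein and Choi. The last one serves only to describe the edges. We also use classical facts on Airy and Bessel functions. No result of [11] is used.

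For part (b), we integrate along dilates of the curve

$$\operatorname{Re}(\zeta-\zeta^{-1})=2\log|\zeta|.$$

On this curve the contribution of each $\lambda_j$ to the phase satisfies an inequality of its own (Lemma 4.3). The idea of seeking contours that work term by term is due to Johansson [13, Section 2.3], who found a line and a hyperbola with this property for the deformed GUE. Our curve is a multiplicative counterpart. It contains the unit circle, which is a familiar choice in related models; see, for example, [6].

For part (a), we compute the expected number of eigenvalues above a point of the gap. It is an integer, given by the argument principle, plus a small double integral. The same estimate confines the analysis in (b) and (c) to bounded windows, where no operator theory is needed. Deducing separation from a mean count and concentration is in the spirit of Loubaton and Vallet [16]. Unlike [1, 2], this argument is specific to Gaussian entries.

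For part (c), we keep two ideas used in [11]: the decoupling of blocks, after Bornemann [5], and an identity of Bleher and Kuijlaars [4]. For part (d), we use large circles as in [11] and shorten the identification of the limit.

*Organization of the paper.* Sections 2 and 3 state parts (a)–(d) precisely, as Theorems 2–5. Section 4 proves Theorems 2 and 3, Section 5 proves Theorem 4, and Section 6 proves Theorem 5.

## 2. Bulk description, regularity and extremal eigenvalues

### 2.1. Description of the limiting bulk

Let $D=\{p\in\mathbb R\setminus\{0\}:1/p\notin\operatorname{Supp}\nu\}$, and set

$$g(z)=\frac1z+\gamma\int\frac{\lambda}{1-\lambda z}\,\nu(d\lambda),\qquad g_N(z)=\frac1z+\frac1N\sum_{j=1}^n\frac{\lambda_j}{1-\lambda_jz}.$$

**Proposition 2.1** (Silverstein and Choi [19]).

(a) *A real number $x$ lies outside $\operatorname{Supp}\mu$ if and only if $x=g(p)$ for some $p\in D$ with $g'(p)<0$. In that case $p=\int(x-t)^{-1}\mu(dt)$.*

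(b) *Each soft edge $\mathfrak e$ equals $g(\mathfrak d)$ for a unique endpoint $\mathfrak d$ of a maximal interval of $D$ on which $g'<0$. If $\mathfrak d\in\partial D$, the value is understood as a limit. If $\mathfrak d\in D$, then $g'(\mathfrak d)=0$, with $g''(\mathfrak d)>0$ at a right edge and $g''(\mathfrak d)<0$ at a left edge. Conversely, every $\mathfrak d\in D$ with $g'(\mathfrak d)=0\ne g''(\mathfrak d)$ gives a soft edge.*

**Remark 2.2.** On $(-\infty,0)$, the function

$$p^2g'(p)=-1+\gamma\int\Big(\frac{\lambda p}{\lambda p-1}\Big)^2\nu(d\lambda)$$

has a negative derivative and goes from $\gamma-1$ to $-1$. So $g$ has a negative critical point $\mathfrak d$ exactly when $\gamma>1$. This point is then unique, and $g$ maps $(\mathfrak d,0)$ decreasingly onto $(-\infty,g(\mathfrak d))$. Thus $\mathfrak d<0$ if and only if $\gamma>1$ and $\mathfrak e$ is the leftmost edge.

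If $\gamma=1$, then $pg(p)=\int(1-\lambda p)^{-1}\nu(d\lambda)>0$ for $p<0$. Hence $g$ has no negative zero, and (a) forces $0\in\operatorname{Supp}\mu$. Since $\mu$ has no atom, the origin is a hard edge.

### 2.2. The regularity condition

**Definition 2.3.** A soft edge $\mathfrak e=g(\mathfrak d)$ is *regular* if $\liminf_N\min_j|\mathfrak d-\lambda_j^{-1}|>0$.

Let $\mathfrak e$ be regular, so that $\mathfrak d\in D$. Set $\epsilon=1$ for a right edge and $\epsilon=-1$ for a left edge.

On a fixed disc centered at $\mathfrak d$, the functions $g_N$ are eventually analytic and uniformly bounded, and they converge pointwise to $g$. They therefore converge locally uniformly, together with their derivatives. As $g''(\mathfrak d)\ne0$, the function $g_N'$ has a unique zero $\mathfrak d_N$ in a small real neighborhood of $\mathfrak d$, and $\mathfrak d_N\to\mathfrak d$. We put

$$\mathfrak e_N=g_N(\mathfrak d_N),\qquad \sigma_N=\Big(\frac{2}{|g_N''(\mathfrak d_N)|}\Big)^{1/3}.$$

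Then $\mathfrak e_N\to\mathfrak e$, and $\sigma_N$ has a finite positive limit.

### 2.3. Extremal eigenvalues and their convergence

Define

$$k=k(N)=\begin{cases}\#\{j:\lambda_j^{-1}<\mathfrak d\},&\mathfrak d>0,\\ N,&\mathfrak d<0.\end{cases}\tag{2.1}$$

The extremal eigenvalue and its outer neighbor are

$$(\xi^{\rm ext},\xi^{\rm out})=\begin{cases}(\xi_{k+1},\xi_k)&\text{at a right edge},\\ (\xi_k,\xi_{k+1})&\text{at a left edge}.\end{cases}$$

By Remark 2.2, $\xi^{\rm ext}$ is the eigenvalue denoted $\tilde x_{\phi(N)}$ or $\tilde x_{\varphi(N)}$ in [11].

**Theorem 2.** *Under Assumptions 1 and 2, at a regular soft edge, almost surely*

$$\xi^{\rm ext}\to\mathfrak e\qquad\text{and}\qquad\liminf_{N\to\infty}\epsilon\,(\xi^{\rm out}-\mathfrak e)>0.$$

## 3. Fluctuations around the edges

### 3.1. Tracy–Widom fluctuations at the regular soft edges

The Airy kernel and the Tracy–Widom distribution function [20] are

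$$K_{\rm Ai}(s,t)=\int_0^\infty{\rm Ai}(s+r)\,{\rm Ai}(t+r)\,dr,\qquad F(s)=\det(I-K_{\rm Ai})_{L^2(s,\infty)}.$$

**Theorem 3.** *Under Assumptions 1 and 2, at a regular soft edge, the variable*

$$Z_N=\epsilon N^{2/3}\sigma_N(\xi^{\rm ext}-\mathfrak e_N)$$

*satisfies $\mathbb P(Z_N\le s)\to F(s)$ for every $s\in\mathbb R$.*

### 3.2. Asymptotic independence

**Theorem 4.** *Under Assumptions 1 and 2, let $Z_{1,N},\dots,Z_{m,N}$ be attached to $m$ distinct regular soft edges, left or right. For all real $s_1,\dots,s_m$,*

$$\mathbb P(Z_{1,N}\le s_1,\dots,Z_{m,N}\le s_m)\longrightarrow F(s_1)\cdots F(s_m).$$

### 3.3. Fluctuations at the hard edge

For $\alpha\in\mathbb Z$, we use the Bessel kernel in its integral form [21]:

$$K_{{\rm Be},\alpha}(s,t)=\frac14\int_0^1J_\alpha(\sqrt{sr})\,J_\alpha(\sqrt{tr})\,dr.$$

**Theorem 5.** *Under Assumptions 1 and 2, let $n=N+\alpha$ with $\alpha\in\mathbb Z$ fixed. Let $\xi_{\min}$ be the smallest positive eigenvalue, and let $\omega_N=\frac4N\sum_j\lambda_j^{-1}$. For every $s>0$,*

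$$\mathbb P(N^2\omega_N\,\xi_{\min}\ge s)\longrightarrow\det(I-K_{{\rm Be},\alpha})_{L^2(0,s)}.$$

**Remark 3.1.** For $\alpha=0$ the limit is $e^{-s/4}$. Indeed, when $\boldsymbol\Sigma_N=I_N$ we have $\omega_N=4$, and $N^2\xi_{\min}$ is exactly exponential with mean one [7]. The value $e^{-s}$ printed in [11] for this case is a slip of normalization, as one also sees from $K_{{\rm Be},0}(0,0)=1/4$.

## 4. Proof of Theorems 2 and 3: Tracy–Widom fluctuations

### 4.1. Outline of the proof

*Step 1 (preparation).* Section 4.2 writes the kernel and the expected eigenvalue count as double integrals over contours that can be chosen freely.

*Step 2 (contours).* Section 4.3 gives the contours and bounds the integrand along them.

*Step 3 (asymptotic analysis).* We apply these bounds to the count in Section 4.4 and to the kernel in Section 4.5. Section 4.6 combines the two.

From now on $N$ is large. The letters $c,C$ denote positive constants that do not depend on $N$ and may change from line to line.

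### 4.2. The kernel and its properties

Set

$$W_x(z)=e^{-Nxz}\,z^N\prod_{j=1}^n(1-\lambda_jz)^{-1},\qquad\text{so that}\qquad \frac{W_x'}{W_x}=N(g_N-x).$$

**Proposition 4.1** ([3] for $n\le N$, where it is credited to Johansson; [18] for $n>N$). *The positive eigenvalues form a determinantal point process on $(0,\infty)$ with kernel*

$$K_N(x,y)=\frac{N}{(2i\pi)^2}\int_\Gamma dz\int_\Theta dw\;\frac{W_x(z)}{W_y(w)}\,\frac1{w-z}.\tag{4.1}$$

*Here $\Gamma$ surrounds the $\lambda_j^{-1}$ and $\Theta$ surrounds the origin, both counterclockwise, and $\operatorname{Re}w<\operatorname{Re}z$ on $\Gamma\times\Theta$.*

In particular, the probability that a bounded set $J\subset(0,\infty)$ contains no eigenvalue is

$$\det(I-K_N)_{L^2(J)}=\sum_{l\ge0}\frac{(-1)^l}{l!}\int_{J^l}\det\big[K_N(x_a,x_b)\big]_{a,b=1}^l\,dx_1\cdots dx_l.\tag{4.2}$$

Multiplying a kernel by $f(x)/f(y)$ leaves this series unchanged. By Hadamard's inequality, the series passes to the limit for uniformly bounded, pointwise convergent kernels on a bounded set.

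Let $\mathcal N(x)=\#\{1\le l\le n:\xi_l>x\}$ for $x>0$.

**Lemma 4.2.** *Let $\Theta$ be a counterclockwise circle centered at $0$. Let $\Gamma$ be a finite union of closed contours, disjoint from $\Theta$. Assume that $\Gamma$ has winding number $1$ around every $\lambda_j^{-1}$, and winding number $\iota\in\{0,1\}$ around the points of $\Theta$. Then (4.1) holds, and*

$$\mathbb E\,\mathcal N(x)=k-\frac1{(2i\pi)^2}\int_\Gamma dz\int_\Theta dw\;\frac{W_x(z)}{W_x(w)}\,\frac1{(w-z)^2}.\tag{4.3}$$

*Here $k=N$ if $\iota=1$, and $k$ is the number of $j$ with $\lambda_j^{-1}$ inside $\Theta$ if $\iota=0$.*

*Proof.* Let $R_x$ be the sum of the principal parts of $W_x$ at its poles, so that $W_x-R_x$ is entire. The residue theorem gives

$$\frac1{2i\pi}\int_\Gamma\frac{W_x(z)}{w-z}\,dz=R_x(w)-\iota W_x(w),\qquad -\frac1{2i\pi}\int_\Gamma\frac{W_x(z)}{(w-z)^2}\,dz=R_x'(w)-\iota W_x'(w).$$

First take the contours of Proposition 4.1, for which $\iota=0$. There we may integrate $K_N(y,y)$ over $y>x$ under the integral signs, because $\operatorname{Re}(z-w)>0$. We obtain

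$$K_N(x,y)=N\operatorname*{Res}_{w=0}\frac{R_x(w)}{W_y(w)},\qquad \mathbb E\,\mathcal N(x)=\operatorname*{Res}_{w=0}\frac{R_x'(w)}{W_x(w)}.$$

Now take the contours of the lemma. The function $R_x/W_y$ has no pole other than $0$, and $W_x/W_y$ is entire. This proves (4.1). For (4.3), write

$$\frac{R_x'-\iota W_x'}{W_x}=\frac{R_x'-W_x'}{W_x}+(1-\iota)\frac{W_x'}{W_x}.$$

The first term has no pole other than $0$, where its residue is $\mathbb E\,\mathcal N(x)-N$. By the argument principle, the residues of the second term inside $\Theta$ add up to $N-k$, whether $\iota=0$ or $\iota=1$. ∎

### 4.3. Contour deformations

For $\zeta=e^{\rho+i\theta}$, the equation

$$\operatorname{Re}(\zeta-\zeta^{-1})=2\log|\zeta|\tag{4.4}$$

reads $\sinh\rho\,\cos\theta=\rho$. Its solutions form the unit circle together with

$$\mathcal B=\{e^{\rho\pm i\theta(\rho)}:\rho\in\mathbb R\},\qquad\theta(\rho)=\arccos\frac{\rho}{\sinh\rho}\in[0,\pi/2).$$

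The derivative $\theta'$ is bounded and tends to $\pm1/\sqrt3$ as $\rho\to0^\pm$. The part $\rho\le0$, completed by the origin, is a loop $\mathcal B^-$ through $0$ and $1$ that encloses $(0,1)$. The part $\rho\ge0$ is an unbounded arc $\mathcal B^+$ through $1$ that has $(1,\infty)$ on its right. On $\mathcal B$,

$$\operatorname{Re}\zeta-1=\rho+\psi(\rho),\qquad\text{where}\quad\psi(\rho)=\rho\coth\rho-1,\quad c\min(\rho^2,|\rho|)\le\psi(\rho)\le|\rho|.\tag{4.5}$$

Let $L(q)=\log|1+q|-\operatorname{Re}q$. Then $L(\zeta-1)=-\psi(\rho)$ on $\mathcal B$, and $L(e^{i\phi}-1)=1-\cos\phi$.

**Lemma 4.3.** *Let $\beta\in\mathbb R$ and $q=\zeta-1$. Then*

$$L(\beta q)\ge\beta^2L(q)\quad\text{if }\zeta\in\mathcal B,\qquad\qquad L(\beta q)\le\beta^2L(q)\quad\text{if }|\zeta|=1.$$

*Proof.* By continuity of $e^L$, we may assume that $\zeta$ is not real. Then $L(q)<0$ in the first case and $L(q)>0$ in the second. So both claims say that the smooth function $H(\beta)=\beta^2-L(\beta q)/L(q)$ is nonnegative. We have

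$$H'(\beta)=\beta\Big(2+\frac1{L(q)}\operatorname{Re}\frac{q^2}{1+\beta q}\Big)=\frac{\beta P(\beta)}{|1+\beta q|^2},$$

where $P$ is a quadratic polynomial with leading coefficient $2|q|^2>0$. Since $q^2/(1+q)=\zeta-2+\zeta^{-1}$, equation (4.4) says exactly that $P(1)=0$. Since $H(0)=H(1)=0$, Rolle's theorem gives a second root $\beta_*\in(0,1)$. Thus $H'$ has the sign of $\beta(\beta-\beta_*)(\beta-1)$. So $H$ attains its minimum at $0$ and $1$, where it vanishes. ∎

**Corollary 4.4.** *Let $p\neq0$ be real and different from the $\lambda_j^{-1}$, and let $\eta=-p^2g_N'(p)$. For real $x$, for $z=pe^{\rho\pm i\theta(\rho)}$ and for $w=pe^{i\phi}$,*

$$\log\Big|\frac{W_x(z)}{W_x(p)}\Big|\le-N\eta\,\psi(\rho)-N\big(x-g_N(p)\big)\operatorname{Re}(z-p),\tag{4.6}$$

$$\log\Big|\frac{W_x(p)}{W_x(w)}\Big|\le-N\big[\eta+p\big(x-g_N(p)\big)\big](1-\cos\phi).\tag{4.7}$$

*Proof.* Put $\beta_j=\lambda_jp/(\lambda_jp-1)$ and $q=\zeta-1$. Then

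$$\frac{1-\lambda_jp\zeta}{1-\lambda_jp}=1+\beta_jq,\qquad Np\,g_N(p)=N-\sum_j\beta_j,\qquad N\eta=N-\sum_j\beta_j^2.$$

The first two identities give

$$\log\Big|\frac{W_x(p\zeta)}{W_x(p)}\Big|=NL(q)-\sum_jL(\beta_jq)-N\big(x-g_N(p)\big)\,p\operatorname{Re}q.$$

Apply Lemma 4.3 to each term of the sum and use the third identity. ∎

*The contours attached to an edge.* Fix a regular soft edge. Let $h$ be a real number of sign $\epsilon$ with $|h|\le h_0$, where $h_0$ is a small constant. Put $p_0=\mathfrak d_N-2h$. Denote the points $\mathfrak d_N-h$ and $\mathfrak d_N-3h$ by $p_-$ and $p_+$, in the order for which $|p_-|<|p_0|<|p_+|$.

By Taylor's formula, $g_N$ is decreasing between $p_-$ and $p_+$, and at each of the three points

$$\eta\ge c|h|,\qquad ch^2\le\epsilon\big(g_N(p)-\mathfrak e_N\big)\le Ch^2.\tag{4.8}$$

We choose

$$\Theta=\{p_0e^{i\phi}:|\phi|\le\pi\},\qquad\Gamma=p_-\mathcal B^-\cup p_+\mathcal B^+.$$

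The circle is run counterclockwise, the loop upward at $p_-$, and the unbounded arc downward. By construction and by (4.5):

1. $|z-w|\ge|h|$ on $\Gamma\times\Theta$, because the loop lies in $\{|z|\le|p_-|\}$ and the arc in $\{|z|\ge|p_+|\}$.
2. On $p_\pm\mathcal B^\pm$, the number $\operatorname{Re}(z-p_\pm)$ has the sign of $p_\pm-p_0$, and its modulus is at most $C|\rho|$.
3. $|dz|\le C|z|\,|d\rho|\le Ce^{|\rho|}|d\rho|$ on $\Gamma$.

Cut $\Gamma$ at a large radius $r$, and close it with the arc of $\{|z|=r\}$ that passes through $+r$. The resulting contour satisfies the hypotheses of Lemma 4.2, with $\iota=0$ if $\mathfrak d>0$ and $\iota=1$ if $\mathfrak d<0$. In both cases the integer $k$ of that lemma is (2.1).

For fixed $N$ and large $|z|$, the modulus $|W_x(z)|$ is comparable to $e^{-Nx\operatorname{Re}z}|z|^{N-n}$. The closing arc lies to the right of its endpoints. So, for $x>0$, the values of $|W_x|$ on this arc are at most a constant times its value at the endpoints. Letting $r\to\infty$, we conclude that (4.1) and (4.3) hold on $\Gamma\times\Theta$ whenever $W_x(z)=O(|z|^{-2})$ along $\Gamma$. In each application below, this decay is contained in the bounds (4.9) or (4.12).

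### 4.4. Counting the eigenvalues beyond the edge

**Proposition 4.5.** *There is $\delta_0>0$ such that, whenever $N^{-2/3}\le\epsilon(x-\mathfrak e_N)\le\delta_0$,*

$$|\mathbb E\,\mathcal N(x)-k|\le\frac{C}{N|x-\mathfrak e_N|^{3/2}}.$$

*Proof.* By (4.8) and continuity, we can choose $h$ so that $x=g_N(p_0)$. Then $h^2$ is comparable to $|x-\mathfrak e_N|$, and in particular $N|h|\ge cN^{2/3}$.

Between $p_-$ and $p_+$, the derivative $N(g_N-x)$ of $\log|W_x|$ is decreasing and vanishes at $p_0$. Hence $|W_x(p_\pm)|\le|W_x(p_0)|$, and $x-g_N(p_\pm)$ has the sign of $p_\pm-p_0$. By property 2, the last term of (4.6) is therefore nonpositive on both parts of $\Gamma$. Corollary 4.4 gives

$$\Big|\frac{W_x(z)}{W_x(w)}\Big|\le e^{-cN|h|(\psi(\rho)+\phi^2)}\qquad\text{on }\Gamma\times\Theta.\tag{4.9}$$

Inserting this in (4.3), and using properties 1 and 3 and (4.5), we get

$$|\mathbb E\,\mathcal N(x)-k|\le\frac C{h^2}\int_{\mathbb R}e^{|\rho|-cN|h|\psi(\rho)}\,d\rho\int_{\mathbb R}e^{-cN|h|\phi^2}\,d\phi\le\frac{C}{N|h|^3}.\qquad∎$$

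Each $\sqrt{\xi_l}$, for $1\le l\le n$, is a singular value of $N^{-1/2}\mathbf X_N\boldsymbol\Sigma_N^{1/2}$ or is identically zero. It is therefore a $\sqrt{\lambda_n/N}$-Lipschitz function of $\mathbf X_N$ for the Euclidean norm. A $\Lambda$-Lipschitz function of a standard Gaussian vector deviates from its median by more than $r$ with probability at most $2e^{-r^2/(2\Lambda^2)}$ [15]. Thus

$$\mathbb P\big(|\sqrt{\xi_l}-\operatorname{med}\sqrt{\xi_l}|>r\big)\le2e^{-cNr^2}.\tag{4.10}$$

Introduce the local coordinate $x_N(s)=\mathfrak e_N+\epsilon s/(N^{2/3}\sigma_N)$.

**Corollary 4.6.**

(a) *For some $\delta>0$, we have $\mathbb P\big(\epsilon(\xi^{\rm out}-\mathfrak e)<\delta\big)\le Ce^{-cN}$.*

(b) *For all large $T$, we have $\limsup_N\mathbb P\big(\mathcal N(x_N(T))\ne k\big)\le CT^{-3/2}$, with $C$ independent of $T$.*

*Proof.* (a) There is nothing to prove if $\xi^{\rm out}$ is $\xi_0$ or $\xi_{n+1}$. Otherwise, take $\delta=\delta_0/4$ and $x=\mathfrak e+2\epsilon\delta$. Proposition 4.5 gives $|\mathbb E\,\mathcal N(x)-k|\le1/2$. Markov's inequality, applied to $\mathcal N(x)$ and to $n-\mathcal N(x)$, yields

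$$\mathbb P(\xi_{k+1}>x)\le\frac{k+1/2}{k+1},\qquad\mathbb P(\xi_k\le x)\le\frac{n-k+1/2}{n-k+1}.$$

For either type of edge, the event $\epsilon(\xi^{\rm out}-x)\ge0$ thus has probability at least $1/(2n+2)$. This is not exponentially small, so (4.10) forces

$$\epsilon\big(\operatorname{med}\sqrt{\xi^{\rm out}}-\sqrt x\big)\ge-o(1).$$

A second application of (4.10) proves (a).

(b) Let $Y=\epsilon\big(\mathcal N(x_N(T))-k\big)$, an integer with $|Y|\le n$. Outside the event in (a), the eigenvalue $\xi^{\rm out}$ lies beyond $x_N(T)$, so $Y\ge0$. Consequently,

$$\mathbb P(Y\ne0)\le\mathbb E|Y|\le|\mathbb EY|+Cne^{-cN}.$$

Proposition 4.5 gives $|\mathbb EY|\le CT^{-3/2}$. ∎

### 4.5. Asymptotic analysis of the kernel

We now take $h=\epsilon\sigma_NN^{-1/3}$, so that $Nh^3g_N''(\mathfrak d_N)=2$ and $x_N(s)=\mathfrak e_N+s/(Nh)$. Set $V_s(z)=W_{x_N(s)}(z)/W_{x_N(s)}(\mathfrak d_N)$. With $x=x_N(s)$ and $y=x_N(t)$, the rescaled and conjugated kernel is

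$$\widetilde K_N(s,t)=\frac{1}{N|h|}\,\frac{W_y(\mathfrak d_N)}{W_x(\mathfrak d_N)}\,K_N(x,y)=\frac{1}{(2i\pi)^2|h|}\int_\Gamma dz\int_\Theta dw\;\frac{V_s(z)}{V_t(w)}\,\frac1{w-z}.$$

**Proposition 4.7.** *On every bounded subset of $\mathbb R^2$, the kernels $\widetilde K_N$ are uniformly bounded and converge pointwise to $K_{\rm Ai}$.*

*Proof.* Let $s,t$ stay bounded. Since $W_x'/W_x=N(g_N-x)$, Taylor's formula gives

$$V_s(\mathfrak d_N+hu)=\exp\big(u^3/3-su+o(1)\big)\tag{4.11}$$

uniformly for bounded $u$. In particular, $V_s$ and $1/V_s$ are bounded at $p_-,p_0,p_+$. At these points, $|x_N(s)-g_N(p)|\le Ch^2$ by (4.8). Also, $N|h|^3$ is bounded above and below. Corollary 4.4, property 2 and (4.5) therefore yield, on $\Gamma$ and on $\Theta$ respectively,

$$\begin{aligned}|V_s(z)|&\le C\exp\big(-c\psi(\rho)/h^2+C|\rho/h|\big)\le Ce^{-2|\rho/h|},\\ |V_t(w)|^{-1}&\le C\exp(-c\phi^2/h^2)\le Ce^{-|\phi/h|}.\end{aligned}\tag{4.12}$$

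Substitute $z=\mathfrak d_N+hu$ and $w=\mathfrak d_N+hv$, and parametrize by $\rho'=\rho/|h|$ and $\phi'=\phi/|h|$. By properties 1 and 3 we have $|u-v|\ge1$, and the integrand is dominated by $Ce^{-|\rho'|-|\phi'|}$. This proves the uniform bound.

For fixed $\rho'$ and $\phi'$, the points $u,v$ and their derivatives converge. The limiting path of $v$ is the line $-2+i\mathbb R$. Because $\theta'(0^+)=\tan(\pi/6)$, and by property 2, the limiting path of $u$ consists of the two wedges

$$\Xi=\{-1+re^{\pm i\pi/6}:r\ge0\},\qquad\Xi'=\{-3-re^{\pm i\pi/6}:r\ge0\}.$$

Orient the line and $\Xi$ upward. By (4.11) and dominated convergence,

$$\widetilde K_N(s,t)\longrightarrow\pm\frac1{(2i\pi)^2}\int_{\Xi\cup\Xi'}du\int_{-2+i\mathbb R}dv\;\frac{e^{u^3/3-su-v^3/3+tv}}{u-v},$$

with a sign that does not depend on $s,t$.

In the sector to the left of $\Xi'$, the integrand is analytic in $u$ and $\operatorname{Re}u^3\le C-c|u|^2$. Hence $\Xi'$ contributes zero.

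On $\Xi$ we have $\operatorname{Re}(u-v)\ge1$, so we may write $(u-v)^{-1}=\int_0^\infty e^{-r(u-v)}dr$ and apply Fubini's theorem. We then use

$${\rm Ai}(s)=\frac1{2i\pi}\int_\Xi e^{u^3/3-su}\,du=\frac1{2i\pi}\int_{-2+i\mathbb R}e^{-v^3/3+sv}\,dv.$$

These formulas follow from the usual Airy integral along the directions $\pm\pi/3$, with $u=-v$ in the second one. The rotations are allowed because $\operatorname{Re}u^3\le C-c|u|^2$ on both regions $\pi/6\le|\arg(u+1)|\le\pi/3$ and $\pi/3\le|\arg(u-2)|\le\pi/2$.

The limit is thus $\pm K_{\rm Ai}(s,t)$. The sign is $+$, since $\widetilde K_N(s,s)$ is a nonnegative density and $K_{\rm Ai}(s,s)>0$. ∎

### 4.6. Conclusion

*Proof of Theorem 3.* Fix a large $T>s$, and let $J_N$ be the open interval with endpoints $x_N(s)$ and $x_N(T)$. On the event $\mathcal N(x_N(T))=k$, the point $x_N(T)$ separates $\xi^{\rm ext}$ from $\xi^{\rm out}$. On this event, up to a null set,

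$$Z_N\le s\iff J_N\text{ contains no eigenvalue}.\tag{4.13}$$

By (4.2) and Proposition 4.7, the probability that $J_N$ contains no eigenvalue tends to $\det(I-K_{\rm Ai})_{L^2(s,T)}$. Corollary 4.6(b) gives

$$\limsup_{N\to\infty}\big|\mathbb P(Z_N\le s)-\det(I-K_{\rm Ai})_{L^2(s,T)}\big|\le CT^{-3/2}.$$

As $T\to\infty$, the determinant tends to $F(s)$, because $K_{\rm Ai}$ is a positive kernel whose diagonal is integrable on $(s,\infty)$. ∎

*Proof of Theorem 2.* The statement on $\xi^{\rm out}$ follows from Corollary 4.6(a) and the Borel–Cantelli lemma. By Theorem 3, $\xi^{\rm ext}\to\mathfrak e$ in probability, so the median of $\sqrt{\xi^{\rm ext}}$ tends to $\sqrt{\mathfrak e}$. Then (4.10) and the Borel–Cantelli lemma give almost sure convergence. ∎

## 5. Proof of Theorem 4: Asymptotic independence

We add an index $a\in\{1,\dots,m\}$ to the objects of Section 4.5. For $x=x_{a,N}(s)$ and $y=x_{b,N}(t)$, let

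$$\widetilde K_N^{ab}(s,t)=\frac1{N|h_b|}\,\frac{W_y(\mathfrak d_{b,N})}{W_x(\mathfrak d_{a,N})}\,K_N(x,y).$$

**Proposition 5.1.** *If $a\neq b$, then $\widetilde K^{ab}_N=O(N^{-1/3})$ uniformly on bounded sets.*

*Proof.* The operator $\partial_z+\partial_w$ annihilates $1/(w-z)$. It multiplies $W_x(z)/W_y(w)$ by $N\big(g_N(z)-g_N(w)-x+y\big)$. Integrating over the closed contours of Proposition 4.1 gives the identity of [4]:

$$(x-y)K_N(x,y)=\frac N{(2i\pi)^2}\int_\Gamma dz\int_\Theta dw\;\frac{W_x(z)}{W_y(w)}\Big(\frac1{zw}-\frac1N\sum_{j=1}^n\frac{\lambda_j^2}{(1-\lambda_jz)(1-\lambda_jw)}\Big).$$

The integrand is now singular only at $z=\lambda_j^{-1}$ and at $w=0$. We may therefore use $\Gamma_a$ for $z$ and $\Theta_b$ for $w$, even if these contours cross. The closing arc disappears as in Section 4.3.

On $\Gamma_a$ we have $|1-\lambda_jz|\ge c$. Indeed, the numbers $1/(\lambda_jp_\pm)$ stay in a compact subset of $\mathbb R\setminus\{0,1\}$, while $\mathcal B^-\cup\mathcal B^+$ is closed and meets $\mathbb R$ only at $0$ and $1$. By property 3 and (4.12),

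$$\int_{\Gamma_a}\Big(1+\frac1{|z|}\Big)|V_{a,s}(z)|\,|dz|\le C|h_a|.$$

On $\Theta_b$ we have $|w|\ge c$, but $1-\lambda_jw$ may vanish. However, the bound (4.7) was obtained by replacing each factor $|1-\lambda_jw|/|1-\lambda_jp_0|=|1+\beta_jq|$ with the larger quantity

$$\exp\big(\beta_j\operatorname{Re}q+\beta_j^2L(q)\big)\ge e^{-2|\beta_j|}\ge c.$$

Deleting one such factor thus costs only a constant. So the second line of (4.12) also holds for $|(1-\lambda_jw)V_{b,t}(w)|^{-1}$, uniformly in $j$. The integrals in $w$ are therefore $O(|h_b|)$.

Since the edges are distinct, $|x-y|\ge c$. Altogether,

$$|\widetilde K_N^{ab}(s,t)|\le C|h_b|^{-1}\,|h_a|\,|h_b|=O(N^{-1/3}).\qquad∎$$

*Proof of Theorem 4.* Fix a large $T>\max_as_a$. The $m$ windows $J_{a,N}$ of Section 4.6 are disjoint for large $N$. The probability that they are all empty is the series (4.2) for the kernel $(\widetilde K_N^{ab})$ on the disjoint union of the intervals $(s_a,T)$.

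By Propositions 4.7 and 5.1, this kernel is uniformly bounded and converges pointwise to a block diagonal kernel with Airy blocks. The series for such a kernel factorizes. Applying (4.13) and Corollary 4.6(b) at each edge, we obtain

$$\limsup_{N\to\infty}\Big|\mathbb P(Z_{1,N}\le s_1,\dots,Z_{m,N}\le s_m)-\prod_{a=1}^m\det(I-K_{\rm Ai})_{L^2(s_a,T)}\Big|\le CT^{-3/2}.$$

Let $T\to\infty$. ∎

## 6. Proof of Theorem 5: Fluctuations at the hard edge

By Assumption 2, $\omega_N$ is bounded above and below. For large $N$, Lemma 4.2 with $\iota=1$ allows us to take $\Gamma=\{|z|=2N\omega_N\}$ and $\Theta=\{|w|=N\omega_N\}$ in (4.1). The substitutions $z=N\omega_Nu$ and $w=N\omega_Nv$ give

$$\frac1{N^2\omega_N}K_N\Big(\frac s{N^2\omega_N},\frac t{N^2\omega_N}\Big)=\frac1{(2i\pi)^2}\oint_{|u|=2}du\oint_{|v|=1}dv\;\frac{e^{-su+tv}}{v-u}\Big(\frac vu\Big)^\alpha\prod_{j=1}^n\frac{1-a_j/v}{1-a_j/u},\tag{6.1}$$

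where $a_j=(N\omega_N\lambda_j)^{-1}$. We have $\max_ja_j=O(1/N)$ and $\sum_ja_j=1/4$. So the product converges uniformly to $e^{1/(4u)-1/(4v)}$, and (6.1) converges uniformly for $s,t$ in bounded sets.

To identify the limit, write

$$\frac{e^{1/(4u)-1/(4v)}}{v-u}=\frac1{v-u}+\frac1{4uv}\int_0^1e^{r/(4u)-r/(4v)}\,dr.$$

The first term contributes zero. If $\alpha\ge0$, the corresponding integrand is analytic in $|v|\le1$. If $\alpha<0$, the integral in $u$ is a multiple of the entire function $e^{(t-s)v}$.

In the second term the variables separate. The generating function $e^{x(q-1/q)/2}=\sum_{l\in\mathbb Z}J_l(x)q^l$ and the relation $J_{-\alpha}=(-1)^\alpha J_\alpha$ give

$$\frac1{2i\pi}\oint e^{-su+r/(4u)}\,\frac{du}{u^{\alpha+1}}=\big(-2\sqrt{s/r}\big)^{\alpha}J_\alpha(\sqrt{sr}),$$

$$\frac1{2i\pi}\oint e^{tv-r/(4v)}\,v^{\alpha-1}\,dv=\big(-2\sqrt{t/r}\big)^{-\alpha}J_\alpha(\sqrt{tr}).$$

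The limit of (6.1) is therefore $(s/t)^{\alpha/2}K_{{\rm Be},\alpha}(s,t)$, and the prefactor cancels in every determinant. The event $N^2\omega_N\xi_{\min}\ge s$ says that $(0,s/(N^2\omega_N))$ contains no eigenvalue. Passing to the limit in (4.2) proves Theorem 5. Together with Remark 2.2, this completes the proof of Theorem 1. ∎
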